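\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{sectsty}
\sectionfont{\centering}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ox}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\uE}{\underline{\mathcal{E}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\uT}{\underline{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\pr}{\operatorname{pr}}

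\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{parag}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\title{An Elementary Proof that the Logarithmic Cartier Transform is Fully Faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a log smooth fs logarithmic scheme over a perfect field of characteristic $p$. Fersi extended Oyama's form of the Cartier transform to $X$ and showed that it is fully faithful on quasi-coherent crystals, using an equivalence of log flat topoi and a log flat descent theorem. We give a direct proof that needs neither. In a toric chart, the theorem comes down to comparing the coefficients of $y$ in one identity over the ring defined by $y_i^p=1+px_i$. The argument applies to all crystals, quasi-coherent or not, and modulo every power of $p$.
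\end{abstract}

\tableofcontents

\section{Introduction}

\begin{parag}
Let $k$ be a perfect field of characteristic $p>0$ and $W$ its ring of Witt vectors. Give $S=\Spec k$ and $\cS=\Spf W$ the trivial logarithmic structures. For a smooth $S$-scheme $X$, the Cartier transform of Ogus and Vologodsky \cite{OV} relates connections on $X$ to Higgs modules on the Frobenius twist $X'$. Oyama \cite{Oyama} recast it as an equivalence between the quasi-coherent crystals on two sites, and Xu \cite{Xu} lifted this equivalence modulo $p^n$. Fersi \cite{SF2} defined the two sites $\uE=\uE(X/\cS)$ and $\cE'=\cE(X'/\cS)$ for log smooth $X$, along with a functor $\rho:\uE\to\cE'$. The logarithmic Cartier transform is
\[
C_{X/\cS}^*:\cF\mapsto\cF\circ\rho,
\]
and the main theorem of that article (\cite{SF2} 1.9, 9.9) states that it is fully faithful on quasi-coherent crystals modulo $p$. Our purpose is to give a short proof of this theorem, in the following stronger form.
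\end{parag}

\begin{theorem}[\ref{main}]
Let $X$ be a log smooth fs logarithmic $S$-scheme and $n\ge1$. Then $C_{X/\cS}^*$ is a fully faithful functor from crystals modulo $p^n$ on $\cE'$ to crystals modulo $p^n$ on $\uE$, and it preserves quasi-coherence. In particular, for $n=1$, it induces a fully faithful functor
\[
\cC^{\mathrm{qcoh}}(X'/\cS)\to\underline{\cC}^{\mathrm{qcoh}}(X/\cS).
\]
\end{theorem}

\begin{parag}
The difficulty is that the Frobenius of $X$ need not be flat. Fersi's proof replaces the flat descent of Oyama and Xu by log flat descent. The two sites receive a second topology, the log flat one. The functor $\rho$ is shown to be fully faithful, and every object of $\cE'$ is covered by objects in its image. These coverings are fs base changes of a lifting of Frobenius, whose log flatness has to be established. A criterion of Oyama then gives an equivalence of log flat topoi (\cite{SF2} 9.8). Lastly, a descent theorem (\cite{SF1} 13.10) shows that quasi-coherent crystals are log flat sheaves.

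None of these steps occurs below, and in particular we do not reprove the equivalence of topoi. The geometric input is Kato's description of log smooth schemes by charts and two classical properties of \'etale morphisms, all stated in \ref{inputs}. From \cite{SF2} we take only definitions.
\end{parag}

\begin{parag}
Here is the argument. \'Etale locally, $X$ is strict and \'etale over $\Spec k[P]$, where $P^{gp}=\Z^d$. The chart provides liftings $\fX$ and $\fX'$ of $X$ and $X'$, with monomials $t^m$ and $t'^m$, and a lifting $t'^m\mapsto t^{pm}$ of Frobenius. A morphism of crystals on $\cE'$ is the same as a linear map on $\fX'$ that is invariant under the substitution $t'\mapsto(1+px)t'$, where $x=(x_1,\dots,x_d)$ are indeterminates.

Adjoin roots $y_i$ of $y_i^p=1+px_i$. A morphism between the transforms of two crystals is determined by a linear map $h$ on $\fX$, and $h$ is invariant under $t\mapsto yt$. Write $h=\sum h_\lambda$ according to the class $\lambda\in(\Z/p\Z)^d$ of the exponent of $t$. The substitution puts the component $h_\lambda$ in degree $\lambda$ with respect to $y$. The invariance of $h$ therefore says two things. First, $h=h_0$, so that $h$ comes from $\fX'$. Second, $h_0$ is invariant under $t'\mapsto(1+px)t'$, so that it is a morphism of crystals.

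Sections 2 to 4 contain the definitions and routine verifications. The proof itself is in sections 5 and 6.
\end{parag}

\begin{parag}
Several ingredients come from earlier work. The formal schemes $\fQ$, $\fR$ and the morphism $\nu$ of section 5 are modelled on Oyama's groupoids and the morphism between them (\cite{Oyama}, \cite{Xu}, \cite{SF2} 6.4, 6.17). We define them by equations, so no dilatations, frames or groupoid structures are needed. Lemma \ref{eval} is the easy part of the usual dictionary between crystals and stratifications. That a stratification contains a descent datum along Frobenius is an idea used by Shiho \cite{Shiho} and by Fersi \cite{SF1}, \cite{SF4}. The grading of a monoid algebra by the classes of its exponents is classical. Kato uses it to show that $\Ox$ is a log flat sheaf (\cite{Kat19} 3.4.1), and his computation is the closest antecedent of \ref{key}. What we add is that, in the coordinates $y_i^p=1+px_i$, this grading proves the theorem directly.

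There are other approaches to the logarithmic transform, which yield equivalences between different categories. They use indexed algebras (\cite{Schepler}, \cite{SF3}, \cite{SF4}) or de Rham stacks (\cite{Barz}, \cite{Ter}), and play no role here.
\end{parag}

\section{Notations and conventions}

\begin{parag}
We keep $k$, $W$, $S$ and $\cS$ as above, write $W_l=W/p^lW$, and fix an integer $n\ge1$. Logarithmic structures $\cM$ are taken on the \'etale site and written multiplicatively, and $\overline{\cM}=\cM/\Ox^\times$. They are fs unless stated otherwise. For a ring $R$ and an additive monoid $P$, we write $A_R[P]$ for $\Spec R[P]$ with its standard logarithmic structure. An $R$-morphism $Z\to A_R[P]$ is the same as a homomorphism $P\to\Gamma(Z,\cM_Z)$.

For a logarithmic $S$-scheme $U$, we let $F_U$ be the absolute Frobenius, $U'=U\times_{S,F_S}S$, and $F_{U/S}:U\to U'$ the relative Frobenius. The projection $\pi:U'\to U$ is an isomorphism because $k$ is perfect. Since $\cM_U$ is saturated, $F_{U/S}$ is exact, so it is the exact relative Frobenius of \cite{SF2}.
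\end{parag}

\begin{parag}\label{formal}
A logarithmic $p$-adic formal $\cS$-scheme $\fT$ is regarded as the system of its reductions $\fT_l$ modulo $p^l$, whose transition maps are strict. Morphisms, and sections of $\Ox$ and $\cM$, are compatible systems. We put $T=\fT_1$. One calls $\fT$ \emph{log flat} if each $\fT_l$ is log flat over $W_l$ (\cite{Kat19} 1.10). It follows from the definition that the $p$-adic completion of $A_W[P]$ is log flat for every fs monoid $P$, and that anything strict and flat over a log flat $\fT$ is log flat.
\end{parag}

\section{Preliminaries}

\begin{parag}\label{inputs}
We use the following three results.
\begin{itemize}
\item[(E)] Base change along a universal homeomorphism $Z_0\to Z$ is an equivalence from \'etale $Z$-schemes to \'etale $Z_0$-schemes (\cite{SP} 04DZ).
\item[(F)] If $V\to U$ is an \'etale morphism of $S$-schemes, then $F_{V/S}$ induces an isomorphism $V\to U\times_{U'}V'$ (\cite{SP} 0EBS).
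\item[(K)] A log smooth fine logarithmic $S$-scheme admits, \'etale locally, a strict \'etale $S$-morphism to $A_k[P]$, where $P$ is a fine monoid and the torsion subgroup of $P^{gp}$ has order prime to $p$ (\cite{Kat89} 3.5).
\end{itemize}
\'Etale schemes over a logarithmic scheme carry the inverse image logarithmic structure. We identify the \'etale sites of $U$ and $U'$ by $V\mapsto V'$.

By a \emph{thickening} we mean a strict closed immersion $Z_0\to Z$ defined by a nil ideal. If $Z_0$ is affine, so is $Z$ (\cite{SP} 06AD). If $Z$ lies over $B$ and $B_1\to B$ is strict and \'etale, then every $B$-morphism $Z_0\to B_1$ extends uniquely to a $B$-morphism $Z\to B_1$. This is (E) for the sections of $B_1\times_BZ\to Z$.
\end{parag}

\begin{lemma}\label{chart}
A log smooth fs logarithmic $S$-scheme $X$ admits, \'etale locally, a strict \'etale $S$-morphism to $A_k[P]$ with $P$ fs and $P^{gp}$ free. We call such a morphism a \emph{toric chart}.
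\end{lemma}

\begin{proof}
Take $P$ as in (K) near a geometric point $\bar z$. Invert the elements of $P$ that are units at $\bar z$, which replaces $A_k[P]$ by an open subscheme. Now $P/P^\times=\overline{\cM}_{X,\bar z}$ is saturated, so $P$ is saturated. Write $P^{gp}=D\oplus L$ with $D$ finite and $L$ free. By saturation $D\subset P$, so $P=D\oplus(P\cap L)$. The projection $A_k[P]\to A_k[P\cap L]$ is strict, and it is \'etale because the order of $D$ is prime to $p$.
\end{proof}

\begin{parag}\label{under}
For a logarithmic $S$-scheme $T$, let $i_T:\uT\to T$ be the thickening defined by the ideal $I=\{a\in\Ox_T: a^p=0\}$. Thus $\cM_{\uT}=\cM_T/(1+I)$. Two sections of $\cM_T$ have the same $p$th power exactly when their ratio lies in $1+I$. Indeed, a torsion section $w$ of $\cM_T^{gp}$ is a unit by saturation, and $w^p-1=(w-1)^p$. So $\uT$ is the logarithmic scheme defined in (\cite{SF2} 5.3), and the $p$th power maps define an affine morphism $G_T:T\to\uT$ such that
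\[
i_T\circ G_T=F_T,\qquad G_T\circ i_T=F_{\uT}.
\]
These constructions are functorial in $T$. The formation of $\uT$ commutes with strict \'etale base change, by (F) and because $I$ is the kernel of $\Ox_T\to F_{T*}\Ox_T$.
\end{parag}

\section{The Oyama sites and the Cartier transform}

From now on, $X$ is a log smooth fs logarithmic $S$-scheme. The definitions in this section are those of (\cite{SF2} 8).

\begin{parag}\label{sites}
The objects of $\cE(X/\cS)$ and of $\uE(X/\cS)$ are triples $Y=(U,\fT,u)$. Here $U$ is \'etale over $X$, $\fT$ is a log flat logarithmic $p$-adic formal $\cS$-scheme, and $u:T_0\to U$ is an affine $S$-morphism, where
\[
T_0=T\ \text{ for }\cE(X/\cS),\qquad T_0=\uT\ \text{ for }\uE(X/\cS).
\]
A morphism consists of an $X$-morphism of the first entries and an $\cS$-morphism of the second entries, compatible with the third. We abbreviate $\uE=\uE(X/\cS)$ and $\cE'=\cE(X'/\cS)$. In both categories, $T_0\to\fT_1\to\fT_2\to\cdots$ is a chain of thickenings. We call $Y$ \emph{affine} if $U$ is affine, in which case all terms of the chain are affine.

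Let $V$ be \'etale over $U$. By (E), $T_0\times_UV$ lifts uniquely to a strict \'etale $\fT_V\to\fT$, and by \ref{under} we obtain an object $Y_V=(V,\fT_V,\pr_2)$. By (E) again, a morphism $Z\to Y_V$ amounts to a morphism $Z\to Y$ together with a lifting to $V$ of the underlying morphism $U_1\to U$. Hence $Z\times_YY_V=Z_{U_1\times_UV}$, and the families $(Y_{V_i}\to Y)$, for $(V_i\to U)$ an \'etale covering, form a pretopology. It defines the \emph{\'etale topology}. A presheaf $\cF$ is a sheaf if and only if, for every $Y$, the presheaf $\cF_Y:V\mapsto\cF(Y_V)$ is a sheaf on the \'etale site of $U$.
\end{parag}

\begin{parag}\label{crystal}
Both sites carry the sheaf of rings $\Ox:Y\mapsto\Gamma(\fT_n,\Ox_{\fT_n})$, for which $\Ox_Y=u_*\Ox_{\fT_n}$. Let $\cF$ be an $\Ox$-module and $f:Z\to Y$ a morphism over $U_1\to U$. The morphisms $Z_V\to Y_V$, for $V$ \'etale over $U_1$, give maps $f^\#:\Ox_Y|_{U_1}\to\Ox_Z$ and $f^*:\cF_Y|_{U_1}\to\cF_Z$. The module $\cF$ is a \emph{crystal} (modulo $p^n$) if the induced map
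\[
\Ox_Z\otimes_{\Ox_Y|_{U_1}}\cF_Y|_{U_1}\to\cF_Z
\]
is an isomorphism for every $f$. It is \emph{quasi-coherent} if every $\cF_Y$ is a quasi-coherent $\Ox_Y$-module. For $n=1$, the quasi-coherent crystals on $\cE'$ and $\uE$ form the categories $\cC^{\mathrm{qcoh}}(X'/\cS)$ and $\underline{\cC}^{\mathrm{qcoh}}(X/\cS)$, which are full subcategories of the categories of $\Ox$-modules.
\end{parag}

\begin{parag}\label{hom}
For two crystals $\cF$ and $\cG$ on either site, put
\[
H(Y)=\Hom_{\Ox_Y}(\cF_Y,\cG_Y).
\]
Given $f:Z\to Y$ and $h\in H(Y)$, the crystal property provides a unique $f^*h\in H(Z)$ such that $(f^*h)(f^*s)=f^*(h(s))$ for all local sections $s$ of $\cF_Y$. This makes $H$ a presheaf. It is a sheaf, since $H_Y$ is the sheaf of linear maps from $\cF_Y$ to $\cG_Y$.

A morphism $\psi:\cF\to\cG$ is the same as a family of elements $\psi_Y\in H(Y)$ such that $f^*\psi_Y=\psi_Z$ for all $f:Z\to Y$. It suffices to give such a family on the affine objects, because a morphism of \'etale sheaves on $U$ can be defined, uniquely, by its values on affine \'etale $U$-schemes.
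\end{parag}

\begin{parag}\label{rho}
Let $Y=(U,\fT,u)$ be an object of $\uE$. Since $u\circ G_T$ lies over $F_S$, there is a unique $S$-morphism $\Delta_u:T\to U'$ with $\pi\circ\Delta_u=u\circ G_T$. It is affine and functorial in $Y$. It satisfies $\Delta_u\circ i_T=F_{U/S}\circ u$, as one sees by composing with $\pi$. The functor $\rho:\uE\to\cE'$ is defined by $\rho Y=(U',\fT,\Delta_u)$.
\end{parag}

\begin{proposition}\label{preserve}
We have $\rho(Y_V)=(\rho Y)_{V'}$. The functor $\rho$ induces a morphism of ringed topoi $C=C_{X/\cS}$ with $C^*\cF=\cF\circ\rho$, and $C^*$ preserves crystals and quasi-coherent modules.
\end{proposition}

\begin{proof}
By \ref{sites}, $\rho(Y_V)\to\rho Y$ factors through $(\rho Y)_{V'}$. This gives a morphism of strict \'etale formal $\fT$-schemes. Its restriction over $\uT$ is the map $\uT\times_UV\to\uT\times_{U'}V'$ induced by $F_{V/S}$, so it is an isomorphism by (F) and (E).

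It follows that every covering of $\rho Y$ is the image of a covering of $Y$, and that $(\cF\circ\rho)_Y=\cF_{\rho Y}$ for every presheaf $\cF$, compatibly with the maps $f^*$. So $\rho$ is cocontinuous and continuous, and composition with $\rho$ is the inverse image functor of a morphism of topoi (\cite{SGA4} IV 4.7). Since $\Ox\circ\rho=\Ox$, the remaining assertions follow from $(\cF\circ\rho)_Y=\cF_{\rho Y}$.
\end{proof}

\begin{remark}
In (\cite{SF2} 8.4, 8.14) the coverings are formed with morphisms called cartesian. In view of \ref{preserve}, a morphism $Z\to Y$ over $V\to U$ is cartesian in that sense when the induced morphism $Z\to Y_V$ is an isomorphism modulo $p$. It is then an isomorphism, since log flat formal $\cS$-schemes are flat over $W$ (apply \cite{Kat19} 1.11 to the trivial chart of the base). So the topology of \ref{sites} is the one of \cite{SF2}.
\end{remark}

\section{The formal schemes $\fQ$ and $\fR$}

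\begin{parag}\label{setup}
In this section we assume that $X$ has a toric chart $X\to A_k[P]$, and we identify $P^{gp}$ with $\Z^d$. Base change by $F_S$ gives a toric chart $X'\to A_k[P]$. By (E), $X$ and $X'$ lift to formal schemes $\fX$ and $\fX'$ that are strict and \'etale over the $p$-adic completion of $A_W[P]$. For $m\in P$, we write $t^m$ and $t'^m$ for the corresponding sections of $\cM_{\fX}$ and $\cM_{\fX'}$, and also for their images in the structure sheaves. By \ref{formal}, we have objects
\[
\bX=(X,\fX,i_X)\in\uE,\qquad \bX'=(X',\fX',\operatorname{Id})\in\cE'.
\]
For a $d$-tuple of units $w$ and $m\in\Z^d$, we put $w^m=\prod_iw_i^{m_i}$.
\end{parag}

\begin{lemma}\label{lift}
Let $Y=(U,\fT,u)$ be an object of $\uE$ and $J$ the kernel of $\Gamma(\fT,\Ox_{\fT})\to\Gamma(T_0,\Ox_{T_0})$.
\begin{enumerate}
\item Sending $a$ to $(m\mapsto a^\flat t^m)$ identifies $\Hom(Y,\bX)$ with the set of homomorphisms $P\to\Gamma(\fT,\cM_{\fT})$ that lift $m\mapsto u^\flat t^m$.
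\item Fix $a:Y\to\bX$. The morphisms $Y\to\bX$ are exactly the morphisms $w\cdot a$, for $w\in(1+J)^d$, defined by $(w\cdot a)^\flat t^m=w^m\,a^\flat t^m$.
\item If $Y$ is affine, there exists a morphism $Y\to\bX$.
\end{enumerate}
The same holds with $\cE'$, $\bX'$, $t'$ in place of $\uE$, $\bX$, $t$.
\end{lemma}

\begin{proof}
The proof is the same for both sites.

(1) A morphism $Y\to\bX$ is an extension of $T_0\to U\to\fX$ to an $\cS$-morphism $\fT\to\fX$. Each $\fX_l\to A_{W_l}[P]$ is strict and \'etale. By \ref{inputs}, it therefore amounts to the same to extend the composite $T_0\to A_W[P]$.

(2) Two liftings as in (1) agree in $\overline{\cM}$, which a thickening does not change. By integrality, their ratio is a homomorphism $\Z^d\to\Gamma(\fT,\Ox_{\fT})^\times$ that is trivial on $T_0$. It is thus $m\mapsto w^m$ with $w\in(1+J)^d$. Conversely, the elements of $1+J$ are units, and any such $w$ turns a lifting into a lifting.

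(3) By (1) and induction along $T_0\to\fT_1\to\fT_2\to\cdots$, it is enough to lift a homomorphism $P\to\Gamma(Z_0,\cM_{Z_0})$ along a thickening $Z_0\to Z$ of affine schemes. Let $e\in\Gamma(Z_0,\cM_{Z_0}^{gp})$. The sections of $\cM_Z^{gp}$ with the same class as $e$ in $\overline{\cM}^{gp}$ form an $\Ox_Z^\times$-torsor. This is the torsor of generators of an invertible module $\mathcal L$, and $e$ is a generator of $\mathcal L|_{Z_0}$. As $Z$ is affine, $e$ lifts to a section of $\mathcal L$, which is a generator because $Z$ and $Z_0$ have the same points. Hence $\Gamma(Z,\cM_Z^{gp})\to\Gamma(Z_0,\cM_{Z_0}^{gp})$ is surjective. Since $P^{gp}$ is free, the given homomorphism lifts to $P^{gp}\to\Gamma(Z,\cM_Z^{gp})$. This lifting sends $P$ into $\cM_Z$, as can be checked in $\overline{\cM}^{gp}$.
\end{proof}

\begin{parag}\label{grading}
We have $\rho\bX=(X',\fX,F_{X/S})$ and $F_{X/S}^\flat t'^m=t^{pm}$. By \ref{lift} (1), there is a morphism
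\[
\Phi:\rho\bX\to\bX',\qquad \Phi^\flat t'^m=t^{pm}.
\]
Let $[p]$ be the $W_n$-algebra endomorphism of $W_n[P]$ induced by $m\mapsto pm$. Then $\Phi$ gives a morphism of \'etale $W_n[P]$-schemes $\fX_n\to\fX'_n\otimes_{W_n[P],[p]}W_n[P]$. It is an isomorphism modulo $p$ by (F), hence an isomorphism by (E). Writing $\cA=\Ox_{\bX'}$ and $\cB=\Ox_{\rho\bX}$, we get $\cB=\cA\otimes_{W_n[P],[p]}W_n[P]$.

Put $\Lambda=(\Z/p\Z)^d$. Sorting the monomials by the class of their exponent gives a decomposition into $\cA$-modules
\begin{equation}\label{decB}
\cB=\bigoplus_{\lambda\in\Lambda}\cB_\lambda,\qquad \cB_0=\cA,
\end{equation}
where $\cB_\lambda$ is generated by the $t^m$ with $m\in P$ of class $\lambda$. The equality $\cB_0=\cA$ holds because $P$ is saturated, so that $m\mapsto pm$ is a bijection from $P$ onto $P\cap p\Z^d$.
\end{parag}

\begin{parag}\label{QR}
Let $x=(x_1,\dots,x_d)$ and $y=(y_1,\dots,y_d)$ be indeterminates, and $W\{x\}$ the $p$-adic completion of $W[x]$. Put
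\[
\fR=\fX'\times_{\cS}\Spf W\{x\},\qquad
\fQ=\fX\times_{\cS}\Spf\bigl(W\{x\}[y]/(y_i^p-1-px_i)_{1\le i\le d}\bigr),
\]
with the logarithmic structures of the first factors. The last ring is free over $W\{x\}$ on the $y^\mu$ with $0\le\mu_i<p$. So $\fR$ and $\fQ$ are log flat by \ref{formal}, and we have objects
\[
\bR=(X',\fR,\pr_1)\in\cE',\qquad \bQ=(X,\fQ,\pr_1\circ i_Q)\in\uE.
\]
The first projections are morphisms $r_1:\bR\to\bX'$ and $q_1:\bQ\to\bX$. The morphism $q_1$ has a section, given by $x_i=0$ and $y_i=1$. Since $(y_i-1)^p=0$ on $Q$, we have $y_i=1$ on $\underline Q$. By \ref{lift} (2), we may therefore define
\[
r_2=(1+px)\cdot r_1:\bR\to\bX',\qquad q_2=y\cdot q_1:\bQ\to\bX.
\]
We write $q_j$ also for $\rho(q_j)$.

For an object $Y=(U,\fT,u)$ of $\cE'$, a morphism $Y\to\bR$ is a pair $(a,\xi)$ with $a:Y\to\bX'$ and $\xi\in\Gamma(\fT,\Ox_{\fT})^d$, and
\begin{equation}\label{points}
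r_1\circ(a,\xi)=a,\qquad r_2\circ(a,\xi)=(1+p\xi)\cdot a.
\end{equation}
Let $\nu=(\Phi\circ q_1,x):\rho\bQ\to\bR$. The square
\begin{equation}\label{square}
\begin{tikzcd}
\rho\bQ\ar{r}{\nu}\ar[swap]{d}{q_j}&\bR\ar{d}{r_j}\\
\rho\bX\ar{r}{\Phi}&\bX'
\end{tikzcd}
\end{equation}
commutes for $j=1$ by definition. It commutes for $j=2$ by \ref{lift} (1), because both composites send $t'^m$ to $(1+px)^mt^{pm}=y^{pm}t^{pm}$.
\end{parag}

\begin{lemma}\label{degrees}
View $\Ox_{\rho\bQ}$ as a module over $\Ox_{\bR}=\cA[x]$ through $\nu$. It has a decomposition $\Ox_{\rho\bQ}=\bigoplus_{\lambda,\mu\in\Lambda}\cQ_{\lambda,\mu}$ into submodules such that
\[
\cQ_{0,0}=\Ox_{\bR},\qquad q_1^\#(\cB_\lambda)\subset\cQ_{\lambda,0},\qquad q_2^\#(\cB_\lambda)\subset\cQ_{\lambda,\lambda}.
\]
\end{lemma}

\begin{proof}
We have $\Ox_{\rho\bQ}=\cB[x,y]/(y_i^p-1-px_i)_i$, and $q_1^\#$ and $\nu^\#$ are the obvious inclusions. Take $\cQ_{\lambda,\mu}=y^\mu\cB_\lambda[x]$. This does not depend on the representative of $\mu$ in $\Z^d$, since $y_i^p=1+px_i$ is a unit of $\cA[x]$. The decomposition and the first two properties follow from \eqref{decB}. For the third, let $a$ be a local section of $\cA$ and $m\in P$ of class $\lambda$. By \eqref{square}, $q_2^\#(at^m)=r_2^\#(a)\,y^mt^m$. This lies in $\cQ_{\lambda,\lambda}$ because $r_2^\#(a)\in\cA[x]$.
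\end{proof}

\section{Full faithfulness of the Cartier transform}

Let $\cF$ and $\cG$ be crystals on $\cE'$ and $H$ the associated sheaf (\ref{hom}). By \ref{preserve}, the sheaf associated with $C^*\cF$ and $C^*\cG$ is $H\circ\rho$. In \ref{eval} and \ref{key}, we keep the assumption of \ref{setup} and put
\[
K'=\{h\in H(\bX'): r_1^*h=r_2^*h\},\qquad K=\{h\in H(\rho\bX): q_1^*h=q_2^*h\}.
\]

\begin{lemma}\label{eval}
Evaluation at $\bX'$ is a bijection $\Hom(\cF,\cG)\to K'$. Evaluation at $\bX$ is an injection $\Hom(C^*\cF,C^*\cG)\to K$.
\end{lemma}

\begin{proof}
Both maps are well defined by \ref{hom}. They are injective because every affine object maps to $\bX'$, respectively to $\bX$, by \ref{lift} (3).

Let $h\in K'$ and let $Y$ be an affine object of $\cE'$. Choose $a:Y\to\bX'$ and put $\psi_Y=a^*h$. Here $J=p\,\Gamma(\fT,\Ox_{\fT})$, so by \ref{lift} (2) any other choice has the form $b=(1+p\xi)\cdot a$. By \eqref{points},
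\[
a^*h=(a,\xi)^*r_1^*h=(a,\xi)^*r_2^*h=b^*h.
\]
Thus $\psi_Y$ does not depend on $a$. The $\psi_Y$ are then compatible with all morphisms of affine objects, and define a morphism $\psi:\cF\to\cG$. The sections $\psi_{\bX'}$ and $h$ agree on $\bX'_V$ for every affine $V$, so they are equal.
\end{proof}

\begin{proposition}\label{key}
The map $\Phi^*:H(\bX')\to H(\rho\bX)$ induces a bijection $K'\to K$.
\end{proposition}

\begin{proof}
Apply the crystal property to $\Phi$ and to $\nu$. The finite decompositions \eqref{decB} and \ref{degrees} give
\begin{align*}
H(\rho\bX)&=\bigoplus_\lambda H_\lambda,
& H_\lambda&=\Hom_{\cA}(\cF_{\bX'},\,\cB_\lambda\otimes_{\cA}\cG_{\bX'}),\\
H(\rho\bQ)&=\bigoplus_{\lambda,\mu}H_{\lambda,\mu},
& H_{\lambda,\mu}&=\Hom_{\Ox_{\bR}}(\cF_{\bR},\,\cQ_{\lambda,\mu}\otimes_{\Ox_{\bR}}\cG_{\bR}).
\end{align*}
Moreover, $\Phi^*$ identifies $H(\bX')$ with $H_0$, and $\nu^*$ identifies $H(\bR)$ with $H_{0,0}$.

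Let $h\in H_\lambda$ and let $s$ be a local section of $\cF_{\bX'}$. Locally, $h(\Phi^*s)=\sum_\alpha b_\alpha\,\Phi^*g_\alpha$ with $b_\alpha\in\cB_\lambda$ and $g_\alpha\in\cG_{\bX'}$. Pulling back by $q_j$ and using \eqref{square}, we get
\[
(q_j^*h)(\nu^*r_j^*s)=\sum_\alpha q_j^\#(b_\alpha)\,\nu^*r_j^*g_\alpha.
\]
For each $j$, the sections $r_j^*s$ generate $\cF_{\bR}$, since $\cF$ is a crystal. So \ref{degrees} yields
\[
q_1^*H_\lambda\subset H_{\lambda,0},\qquad q_2^*H_\lambda\subset H_{\lambda,\lambda}.
\]

Now let $h=\sum_\lambda h_\lambda\in K$. For $\lambda\ne0$, the component of index $(\lambda,0)$ of the identity $q_1^*h=q_2^*h$ reads $q_1^*h_\lambda=0$. Since $q_1$ has a section, $h_\lambda=0$. Therefore $h=\Phi^*h'$ for a unique $h'\in H(\bX')$.

Finally, for any $h'\in H(\bX')$, we have $q_j^*\Phi^*h'=\nu^*r_j^*h'$ by \eqref{square}. As $\nu^*$ is injective, $\Phi^*h'\in K$ if and only if $h'\in K'$.
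\end{proof}

\begin{theorem}\label{main}
Let $X$ be a log smooth fs logarithmic $S$-scheme and $n\ge1$. Then $C_{X/\cS}^*$ is a fully faithful functor from crystals modulo $p^n$ on $\cE(X'/\cS)$ to crystals modulo $p^n$ on $\uE(X/\cS)$, and it preserves quasi-coherence. In particular, for $n=1$, it induces a fully faithful functor
\[
\cC^{\mathrm{qcoh}}(X'/\cS)\to\underline{\cC}^{\mathrm{qcoh}}(X/\cS).
\]
\end{theorem}

\begin{proof}
By \ref{preserve}, only full faithfulness remains. Suppose first that $X$ has a toric chart. Since $(C^*\psi)_{\bX}=\psi_{\rho\bX}=\Phi^*\psi_{\bX'}$, the square
\[
\begin{tikzcd}
\Hom(\cF,\cG)\ar{r}{C^*}\ar{d}&\Hom(C^*\cF,C^*\cG)\ar{d}\\
K'\ar{r}{\Phi^*}&K
\end{tikzcd}
\]
commutes. By \ref{eval} and \ref{key}, the left and bottom arrows are bijective and the right arrow is injective. So the top arrow is bijective.

In general, for $V$ \'etale over $X$, restrict the crystals to the sites $\cE(V'/\cS)$ and $\uE(V/\cS)$. Restriction commutes with $C^*$, so we have maps
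\[
\Hom(\cF|_{V'},\cG|_{V'})\to\Hom(C^*\cF|_V,C^*\cG|_V),
\]
functorial in $V$. Both sides are \'etale sheaves in $V$. Indeed, let $Y=(U,\fT,u)$ be an object over $V$. Compatible morphisms over a covering $(V_i\to V)$ give sections of the sheaf of \ref{hom} over the objects $Y_{U\times_VV_i}$, and these glue uniquely and functorially in $Y$. The same applies over $V'$. By the first case, our morphism of sheaves is bijective on every $V$ that has a toric chart. By \ref{chart}, every \'etale $X$-scheme is covered by such $V$. The morphism is therefore an isomorphism, and we take $V=X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA 4), Tome 1, Lecture Notes in Math. 269, Springer, 1972.

\bibitem{Barz} M. Barz, \emph{Logarithmic de Rham stacks and non-abelian Hodge theory}, arXiv:2512.04300.

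\bibitem{SF1} S. Fersi, \emph{Local logarithmic Cartier transform}, arXiv:2609.25172.

\bibitem{SF2} S. Fersi, \emph{A topos-theoretic approach to the logarithmic Cartier transform}, arXiv:2609.27549.

\bibitem{SF3} S. Fersi, \emph{Indexed logarithmic Cartier transform}, arXiv:2610.07543.

\bibitem{SF4} S. Fersi, \emph{Lifting the local logarithmic Cartier transform modulo $p^n$}, arXiv:2611.20395.

\bibitem{Kat89} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

\bibitem{Kat19} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie. II. Logarithmic flat topology}, Tokyo J. Math. 44 (2021); arXiv:1905.10678.

\bibitem{OV} A. Ogus and V. Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. Inst. Hautes \'Etudes Sci. 106 (2007), 1--138.

\bibitem{Oyama} H. Oyama, \emph{PD Higgs crystals and Higgs cohomology in characteristic $p$}, J. Algebraic Geom. 26 (2017), 735--802.

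\bibitem{Schepler} D. Schepler, \emph{Logarithmic nonabelian Hodge theory in characteristic $p$}, arXiv:0802.1977.

\bibitem{Shiho} A. Shiho, \emph{Notes on generalizations of local Ogus--Vologodsky correspondence}, J. Math. Sci. Univ. Tokyo 22 (2015), 793--875.

\bibitem{SP} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem{Ter} G. Terentiuk, \emph{Ogus--Vologodsky equivalence via stacks}, arXiv:2604.04317.

\bibitem{Xu} D. Xu, \emph{Lifting the Cartier transform of Ogus--Vologodsky modulo $p^n$}, M\'em. Soc. Math. Fr. 163 (2019); arXiv:1705.06241.

\end{thebibliography}

\end{document}
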